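# A short proof of simultaneous monomialization in characteristic zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Decaup proved that, in characteristic zero, one sequence of framed blow-ups along a valuation monomializes all elements of a regular local ring that is essentially of finite type over a field, or complete. We give a short self-contained proof, by induction on the dimension and on a number of terms. It treats both classes of rings at once, stays inside the fraction field, and needs no hypothesis on the rank or residue field of the valuation.

## 1. Introduction

Let $(R,\mathfrak m,\kappa)$ be a regular local ring with fraction field $K$. A *frame* is a regular system of parameters $u=(u_1,\dots,u_n)$. A *Laurent monomial* is an element $eu^\gamma$ with $e\in R^\times$ and $\gamma\in\mathbb Z^n$. Its exponent $\gamma$ is unique. It lies in $R$ exactly when $\gamma\in\mathbb N^n$, and we then call it a *monomial*. Thus our monomials include a unit factor.

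A *framed blow-up* [D, Definition 3.3] is a local blow-up of an ideal generated by some of the $u_i$, together with a new frame containing all transformed parameters that are not units. No other change of coordinates is allowed. A valuation is *centered* on $R$ if its ring dominates $R$.

**Theorem 1.** *Let $R\supset\mathbb Q$ be a regular local ring that is essentially of finite type over a field, or complete. Let $u$ be a frame, and let $\nu$ be any valuation of $K$ centered on $R$, with valuation ring $V$. There is a finite or countable sequence of framed blow-ups along $\nu$,*
$$(R,u)=(R_0,u^{(0)})\to(R_1,u^{(1)})\to\cdots,$$
*each with center generated by two parameters, such that:*

1. *every nonzero element of $R$ is a monomial in $(R_i,u^{(i)})$ for all large $i$;*
2. $\bigcup_iR_i=V$.

It follows that every nonzero element of $V$ is eventually a monomial, and that $f$ eventually divides $h$ whenever $\nu(f)\le\nu(h)$. So every nonzero ideal of $R$ is eventually generated by one monomial.

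### Previous results

Theorem 1 contains the two main theorems of Decaup [D].

- For $R$ essentially of finite type over $k$, she assumes that $\nu$ has residue field $k$ [D, Theorems 7.1, 7.2, Corollary 7.3].
- For complete $R$, she assumes that $\nu$ has rank one, or rank two of a special form, and she completes after each blow-up [D, Theorem 12.3].

Her proof uses key polynomials, limit successors, key elements, Puiseux packages and implicit prime ideals. San Saturnino [SS] used related methods for local uniformization of quasi-excellent schemes. Local uniformization of varieties is due to Zariski [Z].

Without the conditions on frames and centers, Theorem 1 follows from Hironaka's principalization theorem [H] (see also [W], [T]) by a countability argument; compare Shannon [Sh]. That route rests on a full proof of resolution of singularities.

The shortest direct arguments we know concern power series: see Bierstone–Milman [BM, §4], Greenblatt [G] and Rolin–Servi [RS]. They make a Tschirnhaus transformation, monomialize the coefficients by induction, and lower the order by combinatorial blow-ups. They change coordinates freely and use the implicit function theorem, so their sequences are not framed and need not be defined over an algebraic $R$. In the related problem for morphisms, Cutkosky [C, §1] singles out two extra difficulties of the algebraic case: residue field extensions, and approximating formal constructions by algebraic ones.

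### What is new

We keep the Tschirnhaus idea and avoid both difficulties as follows.

- We work only modulo $z^{d+1}$, where Taylor's formula identifies $R$ with a truncated polynomial ring over $R/(z)$. We never pass to a completion, so nothing has to be descended.
- We prove the inductive statement against an arbitrary opponent, who chooses the point after each blow-up. No valuation has to be induced on $R/(z)$, and the rank never appears.
- We count terms. A polynomial with $s$ terms has no nonzero root of multiplicity $s$ or more. This works over any residue field of characteristic zero, and it calls for a new coordinate exactly when a framed blow-up allows one.

Sections 2–4 prove Theorem 1 from textbook commutative algebra [M]. Section 5 deduces Decaup's statement for singular quasi-excellent rings [D, Theorem 12.2], now in every rank.

Several ingredients are classical. Resolution games go back to Hironaka; see also [HS]. Lemma 3 is a form of Zariski's Perron transforms; compare [G, Lemma 3.1]. Finite expansions like (3) appear in [CP]. The bound on multiplicities is known as Hajós's lemma.

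## 2. The game

### Blow-ups

Choose two parameters $u_a,u_b$. Put $t=u_b/u_a$, and let $v$ be the frame with $u_b$ omitted. Then
$$R[t]=R[T]/(u_aT-u_b),\qquad \mathfrak mR[t]=(v),\qquad R[t]/(v)=\kappa[t].$$
For a prime $\mathfrak q\supset(v)$, the ring $R'=R[t]_{\mathfrak q}$ is regular. There are three cases, according to the prime $\mathfrak q/(v)$ of $\kappa[t]$.

- **Toric:** it is $(t)$. The new frame is $(v,t)$.
- **Free:** it is $(p)$, with $p\ne t$ monic and irreducible. Then $t$ is a unit. The new frame is $(v,y)$, where the *free parameter* $y$ is any element completing $v$ to a frame.
- **Generic:** it is $0$. Then $t$ is a unit, the dimension drops by one, and the new frame is $v$.

These are framed blow-ups in the sense of [D]. We have
$$u^\gamma=t^{\gamma_b}\,u_a^{\gamma_a+\gamma_b}\prod_{c\ne a,b}u_c^{\gamma_c}.\tag{1}$$
Hence monomials remain monomials, and likewise for Laurent monomials. Also, distinct $\gamma$ give distinct exponent vectors in $(v,t)$.

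### Derivations

Call a regular local ring $R\supset\mathbb Q$ *good* if it has derivations $\partial_1,\dots,\partial_n$ such that the matrix $(\partial_iu_j)$ is invertible. Reducing modulo $\mathfrak m$ shows that this does not depend on the frame. Taking linear combinations, we may assume $\partial_iu_j=\delta_{ij}$.

The rings in Theorem 1 are good. In the complete case, $R\cong\kappa[[u]]$ by Cohen's theorem. If $R$ is essentially of finite type over a field $k$ of characteristic zero, then $\Omega_{R/k}$ is free and the $du_i$ are part of a basis.

If $R$ is good, so is $R/(u_j)$, since the $\partial_i$ with $i\ne j$ descend to it. Each blow-up $R'$ is good as well. Indeed, the derivations
$$\partial_a+t\partial_b,\qquad u_a\partial_b,\qquad \partial_c\quad(c\neq a,b)$$
preserve $R[t]$ and are dual to $u_a,t,u_c$. In the free case, take $y=\tilde p(t)$, where $\tilde p\in R[T]$ lifts $p$. Then $u_a\partial_b$ kills $v$ and sends $y$ to $p'(t)$ modulo $(v)$. This is a unit because $p$ is separable.

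### Rules

A position is a good ring with a frame. In one move:

1. we name two parameters;
2. the opponent orders them as $(u_a,u_b)$ and chooses $\mathfrak q$;
3. in the free case, we choose $y$.

We can *force* a property if we have a strategy that reaches it in finitely many moves, whatever the opponent does. We usually keep the notation $(R,u)$ for the current position.

**Theorem 2.** *From any position, we can force any nonzero $f\in R$ to be a monomial.*

Call a Laurent monomial $L$ *settled* if $L\in R$ or $L^{-1}\in R$. Equivalently, its exponent has no two entries of opposite signs. This property persists under further moves.

**Lemma 3.** *We can force a Laurent monomial $L$ to be settled, however the free parameters are chosen. A parameter with exponent zero in $L$ is never named.*

*Proof.* Suppose $L$ is not settled. Name a parameter with the largest exponent $\alpha>0$ and one with the smallest exponent $\beta<0$. By (1), one of these two exponents is replaced by $\alpha+\beta$. The other is kept, replaced by $0$, or deleted. The remaining exponents do not change.

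Both $\alpha+\beta$ and $0$ lie strictly between $\beta$ and $\alpha$. So either the difference between the largest and smallest exponents decreases, or it stays the same and fewer entries take these extreme values. This cannot continue forever. ∎

## 3. Proof of Theorem 2

We use induction on $n=\dim R$. The case $n\le1$ is clear. If the opponent ever makes a generic move, the dimension drops and we win by induction. So in this section **all moves are toric or free**.

We write a frame as $(x,z)$, with $z$ a single parameter. The *order of $g$ modulo $(x)$* is its order in the discrete valuation ring $R/(x)$. Consider a derivation $\partial$ of $R$ such that
$$\partial x_1=\dots=\partial x_{n-1}=0,\qquad \partial z\in R^\times.\tag{2}$$
One exists because $R$ is good. It acts on $R/(x)$ and lowers every finite positive order by exactly one, because $\mathbb Q\subset R$.

An *$s$-nomial* is a sum of $s\geq1$ monomials in which some parameter $z$ has pairwise distinct exponents. We first turn $f$ into a monomial times an $s$-nomial, and then lower $s$.

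### Step 1. Reaching finite order

**Lemma 4.** *We can force $f=Mg$, where $M$ is a monomial, the frame is $(x,z)$, and $g\in R\setminus(x)$.*

*Proof.* Put $\mathfrak p=(x)$. We first show that there is a finite expansion
$$f=\sum_{\alpha\in A}c_\alpha x^\alpha,\qquad A\subset\mathbb N^{n-1},\quad c_\alpha\in R\setminus(x).\tag{3}$$
Start with $f=fx^0$ and proceed degree by degree, rewriting each term whose coefficient lies in $\mathfrak p$ as a sum of terms of the next degree. This gives coefficients $c_\alpha$, each zero or outside $\mathfrak p$, with $f\equiv\sum_{|\alpha|<N}c_\alpha x^\alpha\pmod{\mathfrak p^N}$ for all $N$.

Let $A$ be the set of componentwise minimal $\alpha$ with $c_\alpha\neq0$. It is finite by Dickson's lemma. Put $J=(x^\alpha:\alpha\in A)$. By Krull's intersection theorem,
$$f-\sum_{\alpha\in A}c_\alpha x^\alpha\in\bigcap_N(\mathfrak pJ+\mathfrak p^N)=\mathfrak pJ.$$
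Changing the $c_\alpha$ modulo $\mathfrak p$ gives (3).

Now use Lemma 3 to settle all quotients of the monomials $x^\alpha$, $\alpha\in A$. The parameter $z$ is never named. We claim that we can maintain (3), with $A$ the set of current exponents of these monomials.

Consider a move with $t=x_b/x_a$, and let $w$ be $x$ with $x_b$ omitted. Then $R[t]/(w)=(R/(x))[t]$ is a polynomial ring. In the toric case, the exponents stay distinct and $R'/(w,t)=R/(x)$, so (3) persists.

In the free case, use (1) to collect terms as $f=\sum_\beta c'_\beta w^\beta$. Each $c'_\beta$ is a nonempty sum of terms $c_\alpha t^{\alpha_b}$ with distinct powers of $t$. It is therefore nonzero in $R'/(w)$, which is a localization of $(R/(x))[t]$. Take any free parameter $y$. The elements $y+\lambda z$, for $\lambda\in\mathbb Q$, are pairwise non-associate primes of the regular local ring $R'/(w)$. One of them divides no $c'_\beta$, and we choose it as the free parameter. This proves the claim.

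At the end, $A$ has a least element $\alpha$. Then $f=x^\alpha g$ with $g\equiv c_\alpha\not\equiv0\pmod{(x)}$. ∎

### Step 2. Taylor's formula

**Lemma 5.** *Let $g$ have finite order $d$ modulo $(x)$, and let $\partial$ satisfy (2). Put*
$$I=\{\,0\le i\le d:\ \partial^ig\notin(z)\,\}.$$
*We can force $g=\sum_{i\in I}M_i$, where $M_i$ is a monomial in which $z$ has exponent $i$.*

*Proof.* Let $\bar R=R/(z)$. By Leibniz's rule, $h\mapsto\sum_{i\le d}\overline{\partial^ih}\,Z^i/i!$ is a ring homomorphism $R\to\bar R[Z]/(Z^{d+1})$. It sends $z$ to a unit times $Z$ and induces the identity of $\bar R$. Hence it maps each $z^iR/z^{i+1}R$, for $i\le d$, bijectively onto $(Z^i)/(Z^{i+1})$. We obtain an isomorphism
$$\tau:R/(z^{d+1})\xrightarrow{\ \sim\ }\bar R[Z]/(Z^{d+1}),\qquad \tau(x_j)=\bar x_j,\quad \tau(z)=\text{unit}\cdot Z.\tag{4}$$
Here $\tau(g)=\sum_{i\in I}a_iZ^i$, with all $a_i\ne0$ and $a_d$ a unit.

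By induction on $n$, there is a strategy on $(\bar R,\bar x)$ that makes all the $a_i$ monomials. We copy it on $R$ while maintaining (4).

When the strategy names $\bar x_a,\bar x_b$, we name $x_a,x_b$. Since $\tau$ takes $x_aT-x_b$ to $\bar x_aT-\bar x_b$, it extends to an isomorphism
$$R[t]/(z^{d+1})\cong\bar R[\bar t][Z]/(Z^{d+1}).$$
Localizing at the opponent's prime gives $R'/(z^{d+1})\cong\bar R'[Z]/(Z^{d+1})$. Here $\bar R'=R'/(z)$ is a blow-up of $\bar R$ of the same type, and we treat it as the opponent's reply on $\bar R$. If the strategy then chooses a free parameter $\bar y$, we choose $y\in R'$ with $\tau(y)=\bar y$. This completes the frame of $R'$ and preserves (4).

At the end, (4) shows that each $a_iZ^i$ is the image of a monomial $M_i=e_ix^{\alpha_i}z^i$, with $\alpha_d=0$. The difference $g-\sum M_i$ lies in $(z^{d+1})$, so it can be absorbed into the unit $e_d$. ∎

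### Step 3. Removing a term

**Lemma 6.** *If $g$ is an $s$-nomial with $s\ge2$, we can force $g$ to be a monomial times an $s'$-nomial with $s'<s$.*

*Proof.* Write $g=\sum_{i\in I}M_i$, where $|I|=s$ and $z$ has exponent $i$ in $M_i$. First settle all the Laurent monomials
$$(M_k/M_l)^{i-j}\big/(M_i/M_j)^{k-l},\qquad i,j,k,l\in I.\tag{5}$$
They do not involve $z$, so $z$ is never named and the $M_i$ remain pairwise non-associate.

Next settle the quotients $M_k/M_l$ one after another, but **stop as soon as two of the $M_i$ become associates**. If this never happens, one $M_i$ ends up strictly dividing all the others. Then $g$ is a monomial and we are done.

Otherwise, let $R\to R'$ be the first move after which some $M_i/M_j$ with $i\ne j$ is a unit. Use the notation $t,v,p$ of Section 2. Toric moves keep exponents distinct, so this move is free, and we have still to choose its parameter.

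Since (5) is settled and $M_i/M_j$ is a unit, every $(M_k/M_l)^{i-j}$ is settled in $R'$. Hence so is every $M_k/M_l$. Thus some $M_h$ divides all the others in $R'$. Put $g'=g/M_h$.

The $M_k$ had distinct exponents in $R$. So (1) gives
$$M_k/M_h=e_kt^{c_k}v^{\beta_k},\qquad e_k\in R^\times,\quad\beta_k\in\mathbb N^{n-1},$$
with the pairs $(c_k,\beta_k)$ distinct. The image of $g'$ in $R'/(v)=\kappa[t]_{(p)}$ is therefore
$$G(t)=\sum_{k:\ \beta_k=0}\bar e_kt^{c_k}.$$
This Laurent polynomial has distinct exponents, nonzero coefficients, and between $1$ and $s$ terms.

Its order $d$ at $p$ is less than $s$. Otherwise, apply $(t\,\frac{d}{dt})^r$ and evaluate at a root $\xi\neq0$ of $p$ to get
$$\sum_{k:\ \beta_k=0}c_k^{\,r}\,\bar e_k\xi^{c_k}=0\qquad(0\le r<s).$$
The $c_k$ are distinct in $\kappa$, so Vandermonde's determinant makes this impossible.

If $d=0$, then $g'$ is a unit and we are done. Suppose $d\ge1$. Take a derivation $\partial$ satisfying (2) for some frame $(v,y)$ of $R'$, and put
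$$z'=\partial^{d-1}g'.$$
This element has order one modulo $(v)$, and $\partial z'$ is a unit. **We choose $z'$ as the free parameter.** Now apply Lemma 5 to $g'$, $\partial$ and the frame $(v,z')$. The index $d-1$ is absent, because $\partial^{d-1}g'=z'$. So $g'$ becomes an $s'$-nomial with $s'\le d<s$. ∎

Lemmas 4 and 5 make $f$ a monomial times an $s$-nomial. At most $s-1$ applications of Lemma 6 then make $f$ a monomial. This proves Theorem 2. ∎

## 4. Proof of Theorem 1

The proof works for every good ring $R$. Let the opponent follow $\nu$: the parameters are ordered so that $\nu(u_a)\le\nu(u_b)$, and $\mathfrak q$ is the center of $\nu$ on $R[t]$. Then $V$ dominates every ring reached.

By Theorem 2, any finitely many elements of $K^\times$ can be made Laurent monomials in one frame. Their values then lie in a group with at most $n$ generators. So the value group has rational rank at most $n$. Being torsion-free, it embeds in $\mathbb Q^n$ and is countable.

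Enumerate the values $\gamma$ of the nonzero elements of $R_0$, and treat them in turn. The ideal
$$P_\gamma=\{h\in R_0:\nu(h)\ge\gamma\}$$
has a finite set of nonzero generators. Continue the sequence built so far, using Theorem 2 to make these generators monomials and Lemma 3 to settle their quotients. We reach a ring $R_i$ with $P_\gamma R_i=MR_i$, where $M$ is a monomial of value $\gamma$.

Now let $f\in R_0$ be any element of value $\gamma$. Then $f/M$ lies in $R_i$ and has value zero, so it is a unit. Thus $f$ is a monomial in $R_i$ and in all later rings. This proves assertion 1.

If moreover $h\in R_0$ and $h/f\in V$, then $h\in P_\gamma\subset fR_i$, so $h/f\in R_i$. This proves assertion 2. ∎

## 5. Singular rings and formal sequences

For a possibly singular Noetherian local ring $S$, a frame means a finite list of generators of the maximal ideal; zero entries may be discarded. In this section a valuation may take the value $\infty$ on a prime ideal, called its *support*. Framed blow-ups along $\nu$ are defined as before, with $\nu(u_a)<\infty$ and $S[t]\subset S[1/u_a]$.

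**Proposition 7.** *Let $S=R/I$, where $R$ is good with frame $u$. Let $\nu$ be a valuation centered on $S$ such that the localization of $S$ at the support is a field. Then a finite framed sequence along $\nu$ takes $(S,u)$ to a good regular ring, framed by a regular system of parameters.*

*Proof.* View $\nu$ as a valuation on $R$ with support $P\supset I$. The hypothesis says that $IR_P=PR_P$. A blow-up of $R$ along $\nu$ with $u_a\notin P$ induces a framed blow-up $S'=R'/I'$ of $S$. It does not change the localizations at the support, so the hypothesis persists. Moreover, $u_a$ is a nonzerodivisor in $S'$ and in all later transforms of $S$.

Write the frame as $(x,z)$, where $z$ now lists the parameters lying in $P$. Suppose there is $f\in P\setminus(z)$. Play the strategy of Theorem 2 for $f$ in $R/(z)$, with the opponent following $\nu$. Copy the moves on $R$, lifting free parameters arbitrarily. Since $\nu(f)=\infty$, the element $f$ cannot become a monomial in parameters of finite value. So at some point a parameter of infinite value appears. We then stop and transfer it from $x$ to $z$. The list $x$ gets shorter each time, so we eventually reach $P=(z)$.

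If $z$ is empty, then $I=0$ and we are done. Otherwise choose $h\notin P$ with $hP\subset I$, and monomialize $h$ in $R/(z)$ in the same way. The valuation has support zero on $R/(z)$, so $P=(z)$ persists. We obtain
$$h=ex^\alpha+\sum_jb_jz_j,\qquad e\in R^\times.$$
For each $a$ and $j$, blow up $x_a$ and the current transform of $z_j$, and do so $\alpha_a$ times. These moves are toric and lead to a frame $(x,z')$ with $z_j=x^\alpha z'_j$.

Now $h$ is a unit times $x^\alpha$, so $hz_j\in I$ gives $x^{2\alpha}z'_j=0$ in $S'$. As $x^\alpha$ is a nonzerodivisor there, $z'_j=0$ in $S'$. Thus $S'$ is a quotient of $R'/(z')=R/(z)$. The kernel lies in the support of $\nu$ on this ring, which is zero. So $S'=R/(z)$, a good ring with frame $x$. ∎

Together with Section 4, this gives local uniformization and simultaneous monomialization for every local domain essentially of finite type over a field of characteristic zero.

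For quasi-excellent rings we need a standard fact.

**Lemma 8.** *Let $B\to C$ be a flat local homomorphism, with $B$ a domain. Any valuation of $\operatorname{Frac}B$ centered on $B$ extends to a valuation centered on $C$ whose support is a minimal prime.*

*Proof.* Let $V$ be the valuation ring. Choose a prime $\mathfrak Q$ of $C\otimes_BV$ over the maximal ideals of $C$ and $V$, and a minimal prime $\mathfrak P\subset\mathfrak Q$. By flatness, $\mathfrak P\cap V=0$. So $\mathfrak P$ comes from a minimal prime of $C\otimes_B\operatorname{Frac}B$, which is a localization of $C$. Any valuation ring dominating $((C\otimes_BV)/\mathfrak P)_{\mathfrak Q}$ gives the extension. ∎

**Corollary 9.** *Let $S\supset\mathbb Q$ be a quasi-excellent local domain with frame $u$. Let $\nu$ be any valuation of its fraction field centered on $S$. There is a framed sequence $\widehat S=S_0\to S_1\to\cdots$, starting from $u$ and along an extension of $\nu$, such that $S_i$ is regular for large $i$ and every nonzero element of $S$ is eventually a monomial.*

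*Proof.* By quasi-excellence, $\widehat S$ is reduced. By Cohen's theorem, it is a quotient of a power series ring over a field, with the variables mapping to $u$. Extend $\nu$ to $\widehat S$ by Lemma 8. The localization at the support is a field, so Proposition 7 applies. Nonzero elements of $S$ have finite value and hence remain nonzero. Now apply Section 4. ∎

Finally, [D, Theorems 12.2 and 12.3] are stated for *formal* framed sequences, in which each blow-up is followed by completion. To obtain that form, complete every ring in Corollary 9 or Theorem 1. Blowing up commutes with the flat base change $S_i\to\widehat S_i$, and this base change preserves the completed local rings over the closed point. So the result is a formal framed sequence. Regularity, frames and monomials are preserved, and Lemma 8 extends the valuation from $\varinjlim S_i$ to $\varinjlim\widehat S_i$.

## References

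- [BM] E. Bierstone and P. Milman, *Semianalytic and subanalytic sets*, Publ. Math. IHÉS 67 (1988), 5–42.
- [C] S. D. Cutkosky, *Local monomialization of analytic maps*, arXiv:1504.01299.
- [CP] V. Cossart and O. Piltant, *Resolution of singularities of arithmetical threefolds*, J. Algebra 529 (2019), 268–535.
- [D] J. Decaup, *Simultaneous monomialization*, arXiv:1901.03365.
- [G] M. Greenblatt, *A constructive elementary method for local resolution of singularities*, arXiv:1207.1902.
- [H] H. Hironaka, *Resolution of singularities of an algebraic variety over a field of characteristic zero I, II*, Ann. of Math. 79 (1964), 109–326.
- [HS] H. Hauser and J. Schicho, *A game for the resolution of singularities*, Proc. London Math. Soc. 105 (2012), 1149–1182.
- [M] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.
- [RS] J.-P. Rolin and T. Servi, *Quantifier elimination and rectilinearization theorem for generalized quasianalytic algebras*, Proc. London Math. Soc. 110 (2015), 1207–1247.
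- [Sh] D. Shannon, *Monoidal transforms of regular local rings*, Amer. J. Math. 95 (1973), 294–320.
- [SS] J.-C. San Saturnino, *Uniformisation locale des schémas quasi-excellents de caractéristique nulle*, arXiv:1311.3525.
- [T] M. Temkin, *Desingularization of quasi-excellent schemes in characteristic zero*, Adv. Math. 219 (2008), 488–522.
- [W] J. Włodarczyk, *Simple Hironaka resolution in characteristic zero*, J. Amer. Math. Soc. 18 (2005), 779–822.
- [Z] O. Zariski, *Local uniformization on algebraic varieties*, Ann. of Math. 41 (1940), 852–896.
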